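\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Scal}{\mathcal S}
\newcommand{\dv}{\mathbf d}
\newcommand{\tv}{\mathbf t}
\newcommand{\nv}{\mathbf n}
\newcommand{\yv}{\mathbf y}
\newcommand{\vol}{\mathsf v}
\newcommand{\Ot}{\widetilde O}
\newcommand{\la}{\lessapprox}

\begin{document}
\title[Energy escape for axisymmetric Euler flows]
{Energy Escape for Axisymmetric Euler Flows:\\ Sharpness of the $4/3$ Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Chen and Kim proved global energy compactness for axisymmetric Euler
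approximations without swirl whose relative vorticities converge in
$C_t(L^1\cap L^p)$, $p\ge4/3$. We show that it fails for every $1<p<4/3$,
already for smooth solutions of the unforced equations. The limit is a
renormalized solution with locally bounded vorticity. Its energy can follow, to
any accuracy, any continuous profile that never exceeds its initial value, the
deficit being carried to infinite radius. Below $4/3$, a uniformly bounded
radial moment of order $\alpha$ restores compactness if $\alpha>1/2$ and does
not if $\alpha<1/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In an axisymmetric Euler flow without swirl, the relative vorticity
$\varpi=\omega^\vartheta/r$ solves
\[
 \partial_t\varpi+u\cdot\nabla\varpi=0,\qquad
 u=\Bcal\varpi:=\nabla\times(-\Delta)^{-1}(r\varpi e_\vartheta).
\]
A bound on $\varpi$ in $L^1\cap L^p(\R^3)$, $p>1$, makes the velocity compact on
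bounded sets. Far from the axis it says much less. There a pair of thin vortex
rings can be small in these norms, hold a unit of energy, and move very fast.

Nobili and Seis \cite{NS} proved that vanishing viscosity limits conserve energy
if $p>3/2$ and the vorticity has one sign and finite impulse. Bae, Chen and Kim
\cite{BCK} removed the sign and moment conditions and reached $p=4/3$. To state
their result, call a sequence of regular axisymmetric no-swirl solutions of
\[
 \partial_tu_n+u_n\cdot\nabla u_n+\nabla\pi_n=f_n,\qquad
 \nabla\cdot u_n=\nabla\cdot f_n=0,\qquad 0\le t\le1,
\]
\emph{$p$-admissible} if it is bounded in $L^\infty_tL^2_x$, $f_n\to0$ in
$L^1_tL^2_x$, $u_n(0)$ converges in $L^2$, and $\varpi_n$ converges in
$C([0,1];L^1\cap L^p)$. Put
$\mathfrak M_\alpha(\varpi):=\frac1{2\pi}\int_{\R^3}r^\alpha|\varpi|\,dx$.
Theorem~A of \cite{BCK} says that a $p$-admissible sequence converges in
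$C([0,1];L^2)$, to a limit with constant energy, if $p\ge4/3$ or if
$\mathfrak M_2(\varpi_n(t))$ is uniformly bounded. Below $4/3$ that paper gives
an obstruction for a passively transported scalar over long times, and it leaves
the following question open \cite[Section~2.2]{BCK}.
\begin{quote}\itshape
For $p<4/3$, can the Euler dynamics itself send energy to infinity in finite time?
\end{quote}

\subsection{Energy escape and the sharp thresholds}
It can, in the whole range and with no forcing.

\begin{thmA}[Energy escape below $4/3$]
Let $1<p<4/3$, $0\le\alpha<1/2$ and $\eta>0$. Let $\Ecal:[0,1]\to[0,\infty)$ be
continuous with $\Ecal(t)\le\Ecal(0)$. There are smooth axisymmetric no-swirl
solutions $u_n$ of the unforced Euler equations, with
$\varpi_n(t)\in C_c^\infty(\R^3)$, and a pair $(u,\varpi)$ with
$u=\Bcal\varpi\in C([0,1];L^2)$, such that
\[
 \varpi_n\to\varpi\ \text{ in }C([0,1];L^1\cap L^p),\qquad
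 u_n(0)\to u(0)\ \text{ in }L^2,\qquad
 \sup_{n,t}\mathfrak M_\alpha(\varpi_n(t))<\infty,
\]
and
\[
 \Bigl|\tfrac12\|u(t)\|_2^2-\Ecal(t)\Bigr|\le\eta\qquad(0\le t\le1).
\]
Moreover, $u_n(t)\to u(t)$ locally uniformly, $u$ is a weak Euler solution, and
$\varpi$ is locally bounded and renormalized.
\end{thmA}

For example, with $\Ecal(t)=1-t$ the limit loses all but an arbitrarily small
part of its energy, although each $u_n$ conserves energy exactly. The bound
$\alpha<1/2$ also has the right exponent, and we obtain the following
classification.

\begin{thmB}[Sharp range of global energy compactness]
Let $1<p<\infty$ and $\alpha\ge0$, $\alpha\ne1/2$. The following are equivalent.
\begin{enumerate}
\item Every $p$-admissible sequence with
$\sup_{n,t}\mathfrak M_\alpha(\varpi_n(t))<\infty$ converges in $C([0,1];L^2)$.
\item $p\ge4/3$ or $\alpha>1/2$.
\end{enumerate}
\end{thmB}

The case $\alpha=0$ is the moment-free problem. Sufficiency of $p\ge4/3$ is the
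theorem of \cite{BCK}. Sufficiency of $\alpha>1/2$ follows from their
Biot--Savart argument for $\alpha=1,2$ with other exponents. The substance of
Theorem~B is necessity. We do not decide the case $\alpha=1/2$, $p<4/3$, nor the
question in \cite{BCK} about lifting energy escape to the Boltzmann equation.

Earlier examples of radial escape take infinite time. For bounded $\varpi$,
Childress \cite{Ch} predicted radial growth like $t^{4/3}$, and Lim and Jeong
\cite{LJ} proved this upper bound. Cao, Fan and Qin \cite{CFQ} proved linear
lower bounds for anti-parallel data, and del Pino, Juneman, Musso and Wei
\cite{dPJMW} attained the rate $t^{4/3}$ with an eroding dipole. Upper bounds for
$\varpi\in L^1\cap L^p$, $p>3$, are due to Egamberganov \cite{Eg}. Our
construction uses neither erosion nor reflection symmetry, and each of its
vortices stays in a bounded region.

\subsection{Mechanisms: a transmission line, gates, and rigid cores}

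\medskip\noindent\textbf{The transmission line.}
Consider two opposite rings at radius $R$, with circulations $\pm R^{-1/2}$ and
with separation and core radius about $R^{-3/2}$. This dipole has energy about
$1$, speed about $R$, and $\|\varpi\|_p^p$ about $R^{(3p-4)/2}$. For $p<4/3$ we
can therefore afford, at each radius of a geometric sequence, a dipole that is
slightly weaker and slightly faster. These \emph{carriers} have summable
energies. Each one shuttles between its two neighbours, collecting energy from
one and delivering it to the other. Together they carry a flux of order one to
arbitrarily large radius. A light shuttle plays a similar role in the
noncollision singularities of celestial mechanics \cite{Xia}.

\medskip\noindent\textbf{Gates.}
A carrier has to turn. We place weak, wide dipoles along its route. When it
passes between the two rings of such a \emph{gate}, it pushes the nearer ring
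forward by the drift discovered by Darwin \cite{Da}, and it recoils. A gate of
relative strength $\epsilon$ turns it by an angle of order $\epsilon$ but has
relative energy only $\epsilon^2$. Many weak gates therefore steer at almost no
cost. Their positions are selected by a shooting argument of Wa\.zewski type.

\medskip\noindent\textbf{Rigid cores.}
To reach $p=4/3$, the cores can be thinner than their separation only by a small
power of $R$. They must nevertheless survive more than $R^{5/2}$ rotations. We
construct their shapes to high order and control the remainder by an Arnold
functional. This strategy is familiar from \cite{DdPMW,DG,GS}, the coercivity of
the circular patch goes back to \cite{WP}, and the symplectic modulation comes
from soliton dynamics \cite{FGJS}. What we add is an estimate whose loss depends
on the variation of the configuration and not on the number of rotations.

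\subsection{Proof architecture and organization}
Section~\ref{sec:rigid} reduces the Euler flow of thin dipoles to approximate
laws for their centres. Section~\ref{sec:plan} designs an ideal motion with the
desired energy flux. Section~\ref{sec:shadow} finds an exact solution that
follows it. Section~\ref{sec:limit} proves Theorems~A and~B.

\section{Rigidity of thin dipoles}\label{sec:rigid}

\subsection{Setting and reduced laws}
Write $Y=(r,z)$, $(Y_1,Y_2)^\perp=(-Y_2,Y_1)$, $A=r^2/2$ and
$d\nu=r\,dr\,dz=dA\,dz$. Then
\[
 u=r^{-1}\nabla^\perp\psi,\qquad
 \psi(Y)=\int G(Y,Y')\varpi(Y')\,d\nu(Y'),\qquad
 \tfrac12\|u\|_2^2=\pi\int\psi\varpi\,d\nu,
\]
so $\psi$ is the Hamiltonian of the flow in the variables $(A,z)$. Here
\[
 G=\frac{\sqrt{rr'}}{2\pi}\mathcal F\Bigl(\frac{|Y-Y'|^2}{rr'}\Bigr),\qquad
 \mathcal F(S)=\int_0^\pi\frac{\cos\theta\,d\theta}{(S+2-2\cos\theta)^{1/2}}.
\]
By the classical expansion of the complete elliptic integrals,
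\begin{equation}\label{eq:F}
 \mathcal F(S)=-\mathcal F_1(S)\log S+\mathcal F_2(S),\qquad
 \mathcal F_1,\mathcal F_2\text{ analytic near }0,\qquad\mathcal F_1(0)=\tfrac12.
\end{equation}

We use the following theory \cite{Dan,UY}. A bounded, compactly supported
$\varpi_0$ generates a unique global finite-energy solution. Its velocity is
bounded and log-Lipschitz, and $\varpi$ is transported by the flow. On $[0,1]$
the bounds depend only on $\|\varpi_0\|_\infty$ and the support. Smooth data stay
smooth. By the Arzel\`a--Ascoli theorem and uniqueness, the flow depends
continuously on $\varpi_0\in L^1$ among uniformly bounded data with a common
compact support.

Four parameters are chosen in order: $\kappa\le1/100$, then $s\ll\kappa$, then
$\sigma\ll s$, and finally a large integer $j_0$. \emph{Generation} $j\ge j_0$ has
scale $R=R_j:=e^{\sigma j}$, and we set
\[
 d_0:=R^{-3/2},\qquad\delta:=R^{-\kappa}.
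\]
Constants in $\lesssim$ and $O(\cdot)$ may depend on $\kappa,s,\sigma,\Ecal$, but
not on $j_0$ or on the number of generations. The symbol $o(1)$ refers to
$R\to\infty$. In $R^{C\sigma}$ the constant $C$ is absolute. We write $x\la y$ or
$x=\Ot(y)$ if $|x|\lesssim R^{Cs}y$ with $C=C(\kappa)$. We take $s$ so small that
every such factor $R^{Cs}$ below is at most $R^{\kappa/10}$.

A \emph{ring} of circulation $\Gamma$ is a relative vorticity
$\frac{\Gamma}{\pi\vol}\mathbf 1_D$ with $\nu(D)=\pi\vol$. Its \emph{centre} is
the point whose coordinates $(A,z)$ are the $\nu$-means over $D$. A
\emph{dipole} of scale $R$ consists of two rings with circulations $\pm\Gamma$,
centres $Z_\pm$, and $\vol=R^{-2-2\kappa}$. We put
\[
 X=(r,z):=\tfrac12(Z_++Z_-),\qquad\dv:=Z_+-Z_-,\qquad a:=(\vol/r)^{1/2},
\]
and write $E$ for the kinetic energy of the dipole alone. Its \emph{heading} is
the direction of $\dv^\perp$.

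We consider Euler solutions made of finitely many dipoles, at most $R_j^{100s}$ in
generation $j$. Each dipole is assigned finitely many disjoint closed intervals in
$(0,1)$, its \emph{windows}. Each window is shared with exactly one other dipole,
the \emph{partner}, of the same or an adjacent generation. Quantities of the
partner are primed, and $E^\times$ is the interaction energy of the two. In a
window put
\[
 q:=\frac{d_0^2}{d_0^2+|X-X'|^2},\qquad
 W'(Y):=\frac{\Gamma'}{2\pi}
 \Bigl(\frac{(Y-Z_-')^\perp}{|Y-Z_-'|^2}-\frac{(Y-Z_+')^\perp}{|Y-Z_+'|^2}\Bigr).
\]
Outside the windows $q=0$ and $W'=0$.

\begin{definition}
The motion is \emph{dilute} on $[0,T]$, $T\le1$, if the following hold there.
\begin{enumerate}
\item[(D1)] The numbers $r/R$, $\Gamma R^{1/2}$ and $|\dv|/d_0$ lie in
$[R^{-100s},R^{100s}]$. The distances between ring centres of partners lie in
$[R^{-100s}d_0,R]$.
\item[(D2)] Dipoles of scales $R,R'$ are at least $3\max\{R,R'\}^{1-17s}$ apart,
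except in the interior of a common window.
\item[(D3)] $\int_0^Tq^{3/4}\,dt\le R^{-5/2+100s}$ for every dipole.
\end{enumerate}
\end{definition}

\begin{theorem}[Reduced laws]\label{thm:laws}
For all centres and circulations allowed by \textup{(D1)} there is a
\emph{prepared} dipole, depending continuously on the centres in $L^1$, with the
following property. If an Euler solution starts from prepared dipoles and is
dilute on $[0,T]$, then on $[0,T]$ every ring lies within $2a$ of its centre, and
\begin{gather}
 \dot Z_\pm=\frac{\Gamma\dv^\perp}{2\pi|\dv|^2}+W'(Z_\pm)+\Ot(\delta R),
 \label{eq:L1}\\
 \dot\dv=W'(Z_+)-W'(Z_-)+O\Bigl(\frac{\Gamma\log R}r\Bigr)+\Ot(\delta Rq^{3/4}),
 \label{eq:L2}\\
 E=r\Gamma^2\Bigl(\log\frac{|\dv|}a+\frac14+\Ot(\delta)\Bigr),\qquad
 \dot E=\Ot(R^{-3}+R^{5/2}q).\label{eq:L3}
\end{gather}
In a window, moreover,
\begin{equation}\label{eq:L4}
 \tfrac d{dt}(E+E'+E^\times)=\Ot(R^{-1}),\qquad E^\times=\Ot(q).
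\end{equation}
\end{theorem}

By the \emph{mean velocity} of a ring in a velocity field we mean the rate at
which that field moves its centre. It is linear in the field.

\begin{lemma}[Induced velocities]\label{lem:fields}
Assume \textup{(D1)}, and that all rings lie within $2a$ of their centres. Fix a
dipole of scale $R$.
\begin{enumerate}
\item[(a)] In its own field, its rings have mean velocities
$\Gamma\dv^\perp/(2\pi|\dv|^2)+\Ot(\delta R)$, whose difference is
$O(\Gamma r^{-1}\log R)$.
\item[(b)] On its support, the partner's field is $\Ot(Rq)$ with Lipschitz
constant $\Ot(R^{5/2}q)$. The mean velocities in that field are
$W'(Z_\pm)+\Ot(\delta Rq^{3/4})$.
\item[(c)] The dipoles at distance at least $\max\{R,R'\}^{1-17s}$ induce near it
a velocity $\Ot(R^{-3})$ with gradient $\Ot(R^{-4})$. These bounds hold for the
sum of the absolute values.
\end{enumerate}
\end{lemma}

\begin{proof}
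By \eqref{eq:F}, near the diagonal $(\partial_z+\partial_{z'})G=0$ and
$|(\partial_A+\partial_{A'})G|\lesssim r^{-1}\log(r/|Y-Y'|)$. Symmetrize the
double integral that gives a mean velocity. Done over one ring, this shows that
the self-induced part is $O(\Gamma r^{-1}\log R)$. Done over the dipole, it shows
that the two $A$-means move at the same rate, which is $O(r\Gamma/|\dv|)$, and
that the rates of the two $z$-means differ by $O(\Gamma r^{-1}\log R)$. The field
of the opposite ring is that of a planar point vortex, with relative error
$\Ot(\delta)$. This proves (a).

The difference of two nearby coaxial vortex loops is a double layer on the strip
between them. So at distance $\varrho\ge4|\dv'|$ the field of a dipole satisfies
$|\nabla^ku|\lesssim\Gamma'r'|\dv'|\varrho^{-3-k}$. For $\varrho\lesssim r'$,
\eqref{eq:F} improves this to $\Gamma'|\dv'|\varrho^{-2-k}$. Since
$\Gamma'r'|\dv'|\le(R')^{-1+Cs}$, summing the first bound gives (c). The two
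bounds give the first assertion of (b) for distant partners. For close partners
$1\la q$, and it follows from (D1). Replacing the rings by points costs
$\Ot(\delta Rq)$. Replacing $G$ by the planar kernel costs
$\Ot(q(d_0+|X-X'|))$, which is $\Ot(\delta Rq^{3/4})$.
\end{proof}

\subsection{Adapted charts}
Let $Z$ list the centres of a dipole and of its partner, if it has one. We let
$Z$ range over the set (D1) with $100$ replaced by $101$. Fix a smooth cutoff
$\chi(Z)$ equal to $1$ for $|X-X'|\le\max\{R,R'\}^{1-17s}$ and to $0$ beyond twice
that distance. A function $F(Z)$ with values in a normed space belongs to
$\Scal(m)$ if $F=F^0(X,\dv)+F^1(Z)$, where $F^0$ does not depend on the partner,
$F^1$ is supported in $\operatorname{supp}\chi$, and
\[
 (R\partial_X)^{k}(d_0\partial_\dv)^{l}F^0=\Ot(m),\qquad
 (d_0\partial_Z)^{k}F^1=\Ot(mq).
\]
For functions on the circle we require this in each $C^k$ norm. Only finitely many
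derivatives will be used, and their number depends only on $\kappa$.

Let $B$ be the unit disc, with polar angle $\theta$. Let $\zeta(\theta)$ be small
and smooth, with no Fourier modes $0,\pm1$. Cut off a primitive of $-\zeta$ to a
neighbourhood of $\partial B$ and take the time-one map of this Hamiltonian. Near
$\partial B$ it fixes $\theta$ and increases $|y|^2/2$ by $\zeta(\theta)$.
Subtract its mean over $B$, which is quadratic in $\zeta$, and call the resulting
area-preserving map $\Phi[\zeta]$.

For $i\in\{+,-\}$ write $\varsigma_i=\pm1$, $Z_i=(r_i,z_i)$ and
$a_i=(\vol/r_i)^{1/2}$. Given $\zeta_i(Z)$, put $\Phi_i=\Phi[\zeta_i]$ and define a
chart $T_i$ on $2B$ by
\[
 A=\tfrac12r_i^2+r_ia_i\Phi_i^1(y),\qquad z=z_i+a_i\Phi_i^2(y).
\]
Then $d\nu=\vol\,dy$, and the \emph{model ring} $T_i(B)$ has centre $Z_i$. If $Z$
moves, a fluid particle read in this chart satisfies
\begin{equation}\label{eq:chart}
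 \dot y=\vol^{-1}\nabla^\perp\bigl(\psi\circ T_i-h_i[\dot Z]\bigr),\qquad
 h_i[\dot Z]=r_ia_i\dot Z_i\cdot\Phi_i^\perp
 -\vol\frac{\dot r_i}{2r_i}\Phi_i^1\Phi_i^2+\vol\tilde h_i[\dot Z],
\end{equation}
where $\nabla^\perp\tilde h_i[\dot Z]=(D\Phi_i)^{-1}\dot Z\cdot\partial_Z\Phi_i$.

Let $\Lambda:=\Gamma/(\pi a^2)$. Up to factors $R^{Cs}$, we have $a=\delta d_0$,
$\Lambda=R^{5/2}\delta^{-2}$ and $\Lambda a=R/\delta$. Let $\bar\psi$ be the stream
function of the two model rings plus $\chi$ times that of the partner's model
rings. Let $K_0$ equal $(|y|^2-1)/4$ in $B$ and $\frac12\log|y|$ outside.

\begin{lemma}[Almost invariant shapes]\label{lem:charts}
There are $\zeta_i\in\Scal(\delta^2)$ and $V_i\in\Scal(R)$, for the dipole and for
its partner, such that, up to additive constants,
\[
 \bar\psi\circ T_i-h_i[V]=-\varsigma_i\Lambda\vol\,(K_i+\mathrm{res}_i).
\]
Here $K_i=0$ on $\partial B$, $K_i-K_0\in\Scal(\delta)$ in $C^1(2B)$, and
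$\|\mathrm{res}_i\|_{C^1}\la R^{-10}$. Moreover,
\begin{equation}\label{eq:g}
 |V_+-V_-|\la d_0\,g,\qquad g:=1+R^{5/2}q.
\end{equation}
\end{lemma}

\begin{proof}
Put $G_{ik}(y,y')=r^{-1}G(T_iy,T_ky')$. Ring $k$ contributes
$\varsigma_k\int_BG_{ik}\,dy'$ to $(\Lambda\vol)^{-1}\bar\psi\circ T_i$. By
\eqref{eq:F}, up to a constant,
\begin{equation}\label{eq:Gii}
 2\pi G_{ii}=-\log|y-y'|-\log\frac{|\Phi_iy-\Phi_iy'|}{|y-y'|}
 +b_1\log|y-y'|+b_2 .
\end{equation}
The second term and $b_1,b_2$ are smooth functions of $y$, $y'$ and the direction
of $y-y'$, they depend smoothly on $\Phi_i$, and $b_1,b_2\in\Scal(d_0/R)$. The
integral of such a kernel over $y'\in B$ is $C^1$ in $y$. It is smooth along
$\partial B$, as one sees by rotating $y'$ together with $y$. For $k\ne i$ the
kernel $G_{ik}$ is smooth. Up to a constant it lies in $\Scal(\delta)$, and up to
an affine function it lies in $\Scal(\delta^2)$. The same holds for the
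partner's contribution, which has the factor $q$ because the partner's
circulations sum to zero.

Write $V_i=\Lambda av_i$. On $\partial B$, modulo constants,
\[
 \frac{\bar\psi\circ T_i-h_i[V]}{\Lambda\vol}
 =-\frac{\varsigma_i}2\bigl(1-|\partial_\theta|^{-1}\bigr)\zeta_i
 -v_i\cdot y^\perp+\mathcal R_i(\zeta,v).
\]
The first term is the linearization of the planar self-potential. The first two
terms define an operator $\mathsf L$ of $x=(\zeta,v)$ with a bounded inverse:
the modes $\pm1$ determine $v_i$, and the higher modes determine $\zeta_i$.

The remainder $\mathcal R$ has four parts. They are the self-potential beyond first
order in $\zeta$; the terms with $b_1,b_2$; the fields of the other rings; and the
rest of $h_i$. By \eqref{eq:chart}, the last part consists of terms of size
$|v||\zeta|$, $|v|d_0/R$ and $\delta|v||d_0\partial_Z\zeta|$. Hence
$\mathcal R(0)\in\Scal(\delta)$, its higher modes lie in $\Scal(\delta^2)$, and
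\[
 x,\tilde x\in\Scal(\delta),\quad x-\tilde x\in\Scal(m)
 \quad\Longrightarrow\quad\mathcal R(x)-\mathcal R(\tilde x)\in\Scal(\delta m),
\]
with the loss of a fixed number of derivatives. Set $x_0=0$ and
$x_{k+1}=-\mathsf L^{-1}\mathcal R(x_k)$, simultaneously for both dipoles. Then
$x_{k+1}-x_k\in\Scal(\delta^{k+1})$, and the $\zeta$-components lie in
$\Scal(\delta^2)$. Stop at $k=\lceil10/\kappa\rceil$. The boundary residual
$\mathsf L(x_k-x_{k+1})$ is then $\Ot(R^{-10})$, and a smooth extension of it
defines $\mathrm{res}_i$. The bound on $K_i-K_0$ follows from the description of
the kernels.

The field $\nabla^\perp K_i$ is tangent to $\partial B$. So $V_i$ is the mean
velocity of the model ring in the field of $\bar\psi$, up to
$\Ot(\Lambda aR^{-10})$. Lemma~\ref{lem:fields}(a),(b) gives \eqref{eq:g}.
\end{proof}

A \emph{prepared dipole} is the pair of model rings in the absence of a partner.
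By (D2), the charts with and without the partner agree near the ends of a window.

\subsection{The modulated energy}
\begin{proof}[Proof of Theorem~\ref{thm:laws}]
\emph{Step 1: modulation.}
In Steps 1--5, $Z(t)$ denotes the parameters of the charts, which may differ from
the true centres by $o(a)$. Let $\Omega_i(t)$ be the preimage of the true ring
under $T_i$, and set
\[
 w_i=\mathbf 1_{\Omega_i}-\mathbf 1_B,\qquad
 m=\sum_i\int\bigl||y|-1\bigr|\,|w_i|\,dy,\qquad\mathsf b=R^{-39/10}.
\]
Note that $\int w_i=0$. Let $\mathbf e_\mu$ run over the four coordinate
directions of $(Z_+,Z_-)$, and put
$k_{i\mu}=\varsigma_i(ra)^{-1}h_i[\mathbf e_\mu]$. Modulo $\Scal(\delta)$, this
function is $\pm y_1$ or $\pm y_2$ if $\mu$ belongs to ring $i$, and zero
otherwise. We determine $Z(t)$ by imposing, for every dipole,
\begin{equation}\label{eq:orth}
 C_\mu:=\sum_i\int k_{i\mu}w_i\,dy=0.
\end{equation}
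This holds at $t=0$, where $w=0$. The Jacobian in $Z/a$ is close to a fixed
invertible matrix. So $Z(t)$ exists and is $C^1$ as long as all dipoles satisfy
\begin{equation}\label{eq:boot}
 m\le\mathsf b^2,\qquad
 \partial\Omega_i\subset\bigl\{\bigl||y|-1\bigr|\le R^{-1/20}\bigr\}.
\end{equation}
We assume \eqref{eq:boot} and improve both bounds. The second one confines $w_i$
to the same annulus. By \eqref{eq:orth}, $|\int yw_i|\la\delta\|w\|_1$.

\emph{Step 2: coercivity.}
Define
\[
 \phi_i=\sum_k\varsigma_i\varsigma_k\int G_{ik}w_k\,dy',\qquad
 \mathcal D=\sum_i\int\bigl(K_i-\tfrac12\phi_i\bigr)w_i\,dy .
\]
Since $w_i$ has the sign of $|y|-1$, we have $\sum_i\int K_iw_i=(\frac12+o(1))m$.
Let $H_i^\pm(\theta)$ be the integrals of the positive and negative parts of
$w_i$ along rays, with measure $|y|\,d|y|$, and let $H_i=H_i^+-H_i^-$. As
$|w_i|\le1$,
\[
 \sum_i\|H_i\|_2^2\le\sum_i\bigl(\|H_i^+\|_2^2+\|H_i^-\|_2^2\bigr)\le(2+o(1))m .
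\]
In particular $\|w\|_1\lesssim\sqrt m$. On the annulus, modulo constants, $G_{ik}$
differs from $-\frac1{2\pi}\mathbf 1_{i=k}\log|e^{\mathrm i\theta}-e^{\mathrm i\theta'}|$
by at most a function of $\theta-\theta'$ with $L^1$ norm $o(1)$. By Young's
inequality this difference contributes $o(m)$. The circle kernel multiplies the
Fourier mode $l$ by $1/(2|l|)$. The mode $0$ of $H_i$ vanishes, and its modes
$\pm1$ are $o(\sqrt m)$. Hence
$\frac12\sum\int\phi_iw_i\le\frac18\sum\|H_i\|_2^2+o(m)$, and
\begin{equation}\label{eq:coer}
 \mathcal D\ge m/5 .
\end{equation}
A disc of radius $\varrho$ carries $|w_i|$-mass
$O(\min\{\varrho^2,\sqrt{\varrho m}\})$. Summing dyadically gives the first of the
following bounds, and Fubini's theorem gives the second:
\begin{equation}\label{eq:phi}
 \|\nabla\phi_i\|_\infty\lesssim m^{1/3},\qquad
 \|\phi_i\|_{L^1(\partial B)}\lesssim\sqrt m .
\end{equation}

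\emph{Step 3: the equation and its error.}
Call \emph{external} the field of all non-partners together with $1-\chi$ times
the field of the partner. Let $U$ be its value at $X$, and write
$\dot Z_i=V_i+U+\Lambda a\beta_i$. Put
$\mathcal L_i=K_i-\phi_i+\sum_\mu\beta^\mu k_{i\mu}$. By \eqref{eq:chart},
$\Omega_i$ is transported by
\begin{equation}\label{eq:transport}
 \dot y=\varsigma_i\Lambda\nabla^\perp(f_i-\mathcal L_i).
\end{equation}
Apart from $\mathrm{res}_i$, the error $f_i$ has three sources. Their
contributions to $\Lambda\|\nabla f_i\|_\infty$ are as follows.
\begin{itemize}
\item The external field, less the chart motion due to $U$, contributes
$\Ot(R^{-4}/\delta+R^{-3}\delta^2q/d_0)$. This uses Lemma~\ref{lem:fields}(c) and
$\zeta_i\in\Scal(\delta^2)$.
\item The chart motion due to $\dot Z'-V'$ contributes
$\Ot((R^{-3}+R|\beta'|/\delta)\delta^2q/d_0)$.
\item The field of $w'$ contributes $\Ot(\Lambda\delta^3q\mathsf b)$. Indeed, the
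$y$-gradient of its kernel has first and second $y'$-derivatives
$\Ot(\delta^2q)$ and $\Ot(\delta^3q)$, while each $w_k'$ has zero mean and first
moments $\Ot(\delta\mathsf b)$.
\end{itemize}
Since $R^{-4}\le\delta^2\mathsf b$, we obtain
\begin{equation}\label{eq:f}
 \Lambda\|\nabla f_i\|_\infty\la\delta g\,(\mathsf b+|\beta'|),
 \qquad g/\Lambda\la\delta^2 .
\end{equation}

For any $\varphi\in C^1(2B)$ we have
\begin{equation}\label{eq:bracket}
 \Bigl|\int_{\Omega_i}\nabla^\perp(K_i-\phi_i)\cdot\nabla\varphi\Bigr|
 \lesssim\mathsf b\|\nabla\varphi\|_\infty .
\end{equation}
To see this, write $\mathbf 1_{\Omega_i}=\mathbf 1_B+w_i$. The part with $w_i$ is
bounded using $\|w\|_1\lesssim\mathsf b$. The part over $B$ equals
$\pm\oint(K_i-\phi_i)\partial_\theta\varphi$, where $K_i$ vanishes and
\eqref{eq:phi} applies.

Now differentiate \eqref{eq:orth} and divide by $\Lambda$. The matrix
$\sum_i\varsigma_i\int_{\Omega_i}\nabla^\perp k_{i\mu'}\cdot\nabla k_{i\mu}$ that
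multiplies $\beta$ has a bounded inverse, and
$|\partial_tk_{i\mu}|\la\Lambda\delta^2(1+|\beta|+|\beta'|)$. With \eqref{eq:f} and
\eqref{eq:bracket} this gives $|\beta|\lesssim\mathsf b+o(1)(|\beta|+|\beta'|)$. The
same holds for $\beta'$. Therefore $|\beta|+|\beta'|\lesssim\mathsf b$.

\emph{Step 4: almost conservation.}
By \eqref{eq:g} and Step~3, $|\dot Z|\la R$ and $|\dot\dv|\la d_0g$. So along the
motion every function in $\Scal(\delta)$ has time derivative $\Ot(\delta g)$. This
applies to $K_i-K_0$, to the nonconstant part of $k_{i\mu}$ as a function of $Z$,
and to the perturbative terms of the kernels $G_{ik}$. Since $K_i$ always vanishes
on $\partial B$, we have $|\partial_tK_i|\la\delta g\bigl||y|-1\bigr|$.

By \eqref{eq:orth}, $\dot{\mathcal D}=\dot{\mathcal D}+\sum\beta^\mu\dot C_\mu$. On
the right, the terms where the derivative falls on $K_i$, $G_{ik}$ or $k_{i\mu}$
total $\Ot(\delta g\mathsf b^2)$, by Young's inequality as in Step~2. By
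\eqref{eq:transport}, the terms where it falls on $w$ total
\[
 \Lambda\sum_i\varsigma_i\int_{\Omega_i}
 \nabla^\perp(f_i-\mathcal L_i)\cdot\nabla\mathcal L_i
 =\Lambda\sum_i\varsigma_i\int_{\Omega_i}\nabla^\perp f_i\cdot\nabla\mathcal L_i .
\]
This is $\Ot(\delta g\mathsf b^2)$ by \eqref{eq:f}, \eqref{eq:bracket} and the bound
on $\beta$. Condition (D3) gives $\int_0^Tg\la1$. Since $\mathcal D(0)=0$,
\eqref{eq:coer} yields $m\la\delta\mathsf b^2$. This improves the first bound in
\eqref{eq:boot}.

\emph{Step 5: confinement.}
A particle of $\partial\Omega_i$ starts with $K_i=0$. By \eqref{eq:transport} and
\eqref{eq:phi},
\[
 \Bigl|\frac d{dt}K_i(y(t))\Bigr|\la\delta gR^{-1/20}+\Lambda\mathsf b^{2/3}
 \la\delta gR^{-1/20}+R^{-1/10+2\kappa}.
\]
The time integral is $o(R^{-1/20})$, which improves the second bound. Thus
\eqref{eq:boot} holds on $[0,T]$, and each ring lies within $2a$ of its centre.

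\emph{Step 6: the laws.}
Lemma~\ref{lem:fields} now gives \eqref{eq:L1} and \eqref{eq:L2}. The formula for
$E$ follows from \eqref{eq:F}, \eqref{eq:Gii} and \eqref{eq:boot}, because
$-\log|y-y'|$ has mean $1/4$ on $B\times B$. The energy of a part $\varpi_1$ of
the vorticity changes only through the velocity $\tilde u$ of the rest, at the
rate
\[
 \pi\iint\bigl(\tilde u(Y)\cdot\nabla_YG+\tilde u(Y')\cdot\nabla_{Y'}G\bigr)
 \varpi_1(Y)\varpi_1(Y')\,d\nu\,d\nu .
\]
For one dipole this is $O(\Gamma^2(r\operatorname{Lip}\tilde u+\log R\sup|\tilde u|))$.
Lemma~\ref{lem:fields}(b),(c) then gives the bound on $\dot E$. For a dipole
together with its partner, $\tilde u$ comes from non-partners only, and the mixed
terms are $\Ot(\Gamma\cdot R^{-3}\cdot R^2q)$. Finally
$E^\times=\Ot(\Gamma d_0\cdot R^2q)=\Ot(q)$. This proves \eqref{eq:L4}.
\end{proof}

\section{The transmission line}\label{sec:plan}

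Fix $n>j_0$. By piecewise linear interpolation we may assume that $\Ecal$ is
Lipschitz. This section describes a planned motion of the generations
$j_0\le j\le n$. All estimates are uniform in $n$.

\subsection{Energies and meetings}
Put
\[
 (\mu_j,L_j)=
 \begin{cases}
 (1,\ (\kappa-20\sigma)\log R_j),&j\text{ even},\\
 (R_j^{-2\sigma},\ (\kappa-17\sigma)\log R_j),&j\text{ odd},
 \end{cases}
 \qquad S_\pm=\sum_{i=j_0}^n\mu_iR_i^{\pm\sigma}.
\]
Generation $j$ has one carrier. Its circulation $\Gamma_j$, home radius $\rho_j$
and ideal energy $E_j$ are defined by
\begin{equation}\label{eq:schedule}
 \Gamma_j^2=\frac{\mu_j}{R_jL_j},\qquad
 \frac{\rho_j(t)}{R_j}=\frac{E_j(t)}{\mu_j}
 =R_j^{-\sigma}+\Ecal(t)\frac{R_j^{-\sigma}}{S_-}
 +\bigl(\Ecal(0)-\Ecal(t)\bigr)\frac{R_j^{\sigma}}{S_+}.
\end{equation}
The sum $\sum_jE_j(t)$ is constant. The last term stores the energy
$\Ecal(0)-\Ecal(t)$ near the outer end of the line. We have
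\[
 R_j^{1-\sigma}\le\rho_j\lesssim R_j,\qquad|\dot\rho_j|\lesssim R_j,\qquad
 |\log(\rho_{j+1}/\rho_j)-\sigma|\le\sigma^2 .
\]
Following \eqref{eq:L1} and \eqref{eq:L3}, define the size and speed of a carrier
with energy $E$ at radius $r$ by
\[
 \ell(E,r)=(\vol/r)^{1/2}\exp\Bigl(\frac E{r\Gamma^2}-\frac14\Bigr),\qquad
 c(E,r)=\frac{\Gamma}{2\pi\ell(E,r)}.
\]
Suppose that $E=(1+o(1))E_j$ and $|\log(r/\rho_j)|\le2\sigma$. Then $\ell$ is
within a factor $R^\sigma$ of $d_0R^{-20\sigma}$ for even $j$, and of
$d_0R^{-17\sigma}$ for odd $j$. Moreover,
\begin{equation}\label{eq:speed}
 R^{1+14\sigma}\le c\le R^{1+22\sigma},\qquad
 R^{-1}\le\partial_r\log c\le R^{-1+2\sigma},\qquad
 |\partial_E\log c|\le R^{4\sigma}.
\end{equation}

Let $N_j$ be the power of $2$ in $(R_j^{10\sigma},2R_j^{10\sigma}]$. Carriers $j$
and $j+1$ \emph{meet} at the times $t\in(0,1)$ that lie in $N_j^{-1}\mathbb Z$ if
$j$ is odd, and in $N_j^{-1}(\mathbb Z+\frac13)$ if $j$ is even. The meeting point
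is $(r,rt)$ with $r=(\rho_j(t)\rho_{j+1}(t))^{1/2}$. The meetings of a carrier
divide $[0,1]$ into \emph{legs} of duration $\asymp R^{-10\sigma}$.

The cumulative flux $\Pi_j(t)=\sum_{i\le j}(E_i(0)-E_i(t))$ is uniformly
Lipschitz, and $\Pi_{j_0-1}=\Pi_n=0$. Let $\bar\Pi_j(t)$ be its value at the most
recent meeting of $j$ and $j+1$, or zero if there has been none. The planned
energy of carrier $j$ is
\[
 \bar E_j:=E_j(0)+\bar\Pi_{j-1}-\bar\Pi_j=E_j+O(R_j^{-10\sigma}).
\]
It is constant on legs. A meeting moves $O(R^{-10\sigma})$ from one carrier to the
other.

At a meeting we prime the odd carrier and measure lengths in units of the
incoming size of the even one. Then $\epsilon:=\Gamma'/\Gamma\asymp R^{-\sigma}$ and
$R^\sigma\lesssim|\dv'|\lesssim R^{5\sigma}$. Carrier $j$ is to arrive with heading
$e_z$, and carrier $j+1$ with heading $(e_z-e_r)/\sqrt2$. The outgoing separations
are to be $\dv-\epsilon\yv$ and $\dv'+\yv$, with the lengths dictated by the new
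energies. This prescribes the value of the map
\begin{equation}\label{eq:collision}
 \yv\longmapsto\bigl(\epsilon^{-1}(|\dv-\epsilon\yv|-|\dv|),\ |\dv'+\yv|-|\dv'|\bigr),
\end{equation}
and the prescribed value is $O(R^{-2\sigma}\log R)$. On bounded sets, the map is
$C^1$-close to $\yv\mapsto(-\dv\cdot\yv,\dv'\cdot\yv/|\dv'|)$. This linear map is
invertible because the headings differ by $\pi/4$. So there is a unique bounded
solution $\yv$. It is $o(1)$, and it depends on the data with Lipschitz constant
$R^{C\sigma}$. This fixes the outgoing headings.

\subsection{Tracks}
\begin{lemma}\label{lem:tracks}
There are continuous curves $\gamma_j(t)$, $0\le t\le1$, with the following
properties.
\begin{enumerate}
\item[(a)] Along $\gamma_j$ we have $|\dot\gamma_j|=c(\bar E_j,r)$,
$|\log(r/\rho_j)|\le\sigma$ and $0\le z\le r$. The curves pass through the meeting
points at the meeting times, with the prescribed headings.
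\item[(b)] On each leg $\gamma_j$ is smooth, with curvature at most
$R^{-1+C\sigma}$. Its chords are at least $R^{-C\sigma}$ times as long as the
corresponding arcs.
\item[(c)] Only consecutive tracks cross. They do so at their meeting points and
at one further point per meeting, at angles bounded below. Outside
$R^{1-C\sigma}$-neighbourhoods of the crossings, two tracks are at least
$\max\{R,R'\}^{1-C\sigma}$ apart.
\item[(d)] If $t_*$ is the nearest meeting time of $j$ and $j+1$, and $c$ is the
speed of the even carrier there, then
$|\gamma_j(t)-\gamma_{j+1}(t)|\ge\min\{R^{1-C\sigma},\frac12c|t-t_*|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $x=\log r$ and $y=z/r\in[0,1]$. We take each track to be a
graph $x=x_j(y)$, with first and second derivatives $O(R^{C\sigma})$ on each leg.
A leg covers the same interval in $y$ as in $t$. The lanes $x=\log\rho_j(y)$ are
ordered and about $\sigma$ apart.

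Consider a meeting at time $t_*$. While $|y-t_*|$ is at most a small multiple of
$R^{-10\sigma}$, let the two graphs run between their lanes. They cross at the
meeting point, cross back transversally at distance $\asymp R^{-10\sigma}$ from it,
and return to their lanes. This is possible because $y$ increases along all the
prescribed headings. For each track these excursions are disjoint.

On the rest of a leg take
$x_j=\log\rho_j(y)+\lambda\,\chi_0(y)\sin(R^{30\sigma}y)$, where $\chi_0$ is a bump
function and $0\le\lambda\le\sigma/10$. By \eqref{eq:speed}, the time needed to run
the leg is $O(R^{-14\sigma})$ for $\lambda=0$, and it is $\gtrsim R^{-3\sigma}$ for
$\lambda=\sigma/10$. Choose $\lambda$ so that it equals the duration of the leg.
This gives (a)--(c). For (d), note that the even carrier is faster by a factor
$\gtrsim R^{2\sigma}$. It passes the second crossing long before the odd one does.
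\end{proof}

\subsection{Gates, windows, and controls}
Divide each leg by \emph{nodes} into arcs of length $\asymp h:=R^{1-10s}$. Keep the
nodes at distance $\gtrsim h$ from the further crossings in
Lemma~\ref{lem:tracks}(c). A track has at most $R^{10s+C\sigma}$ nodes. At a node,
let $\ell,c,\tv$ be the planned size, speed and heading of the carrier, and let
$\nv=\tv^\perp$. At every node interior to a leg we put a \emph{gate}: a dipole of
the same generation with
\[
 \Gamma'=R^{-6s}\Gamma_j,\qquad\dv'=R^{40s}\ell\,\nv .
\]

An \emph{encounter} is a meeting or the passage of a carrier through one of its
gates. Its \emph{runner} is the even carrier, respectively the carrier. The other
dipole is its \emph{target} and is primed. At a meeting, $\ell,c,\tv,\nv$ refer to
the incoming runner. An encounter planned for time $t_*$ has the window
$|t-t_*|\le R^{1-16s}/c$. In both cases the planned data satisfy
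\begin{equation}\label{eq:enc}
 R^{-6s}\le\epsilon=\Gamma'/\Gamma\lesssim R^{-\sigma},\qquad
 |\dv'|\gtrsim R^\sigma\ell,\qquad|\dv'\cdot\nv|\ge|\dv'|/\sqrt2 .
\end{equation}
The windows of each dipole are disjoint. The planned position of a gate is its
node. By Lemma~\ref{lem:tracks}, except in the interior of a common window,
\begin{equation}\label{eq:sep}
 \text{two planned positions are at least }\tfrac13\max\{R,R'\}^{1-16s}\text{ apart.}
\end{equation}

We introduce one control $\xi_\iota\in[-1,1]$ for each gate, meeting and leg
$\iota$.
\begin{itemize}
\item A gate starts as a prepared dipole at its node plus $\xi_\iota R^{1-17s}\nv$.
\item On a leg, the \emph{shifted track} is
$\gamma_j+\xi_\iota R^{1-18s}b_\iota e_r$. Here $0\le b_\iota(t)\le1$ is a standard
bump, equal to $1$ on the middle third of the leg and to $0$ on its first and last
sixths. The \emph{aim point} $N$ of a gate is the next node of the shifted track.
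\item If that node is a meeting $\iota$ and the carrier is even, we add
$\xi_\iota R^{1-19s}\nv$ to $N$, with the vector $\nv$ of the meeting.
\end{itemize}
Each carrier starts as a prepared dipole at $\gamma_j(0)$, with its planned size,
heading towards its first gate node. This defines an Euler solution for every
$\xi$. Only the gate controls enter the data. The others enter the tests of the
next section.

\section{An Euler solution that follows the plan}\label{sec:shadow}

Let $\varpi^{(j)}$ be the relative vorticity of generation $j$, and let
$u^{(j)}=\Bcal\varpi^{(j)}$.

\begin{theorem}[Realization of the line]\label{thm:line}
If $j_0$ is large, then for every $n>j_0$ there is a $\xi$ with the following
properties on $[0,1]$. Generation $j$ lies in
$\{R_j^{1-2\sigma}\le r\lesssim R_j,\ |z|\lesssim R_j\}$. For every set $J$ of
generations,
\begin{equation}\label{eq:energysum}
 \frac12\Bigl\|\sum_{j\in J}u^{(j)}(t)\Bigr\|_2^2
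 =\sum_{j\in J}\bigl(E_j(t)+O(R_j^{-\sigma})\bigr).
\end{equation}
\end{theorem}

\subsection{Tests}
In a window, label the centres of the target $Z_{\rm l}$ and $Z_{\rm r}$, so that
$(Z_{\rm l}-Z_{\rm r})\cdot\nv>0$ in the plan. Define the \emph{clearances}
\[
 m_{\rm l}=\frac{(Z_{\rm l}-X)\cdot\nv+|(Z_{\rm l}-X)\cdot\tv|}\ell,\qquad
 m_{\rm r}=\frac{-(Z_{\rm r}-X)\cdot\nv+|(Z_{\rm r}-X)\cdot\tv|}\ell .
\]
Positive clearances keep the runner out of two wedges that open sideways from the
rings of the target, so it must pass between them. Each control also has an
\emph{outcome} $o_\iota$, read at one time:
\[
 o_\iota=
 \begin{cases}
 R^{10s}\,\dv\cdot(N-X)/(\ell h)&\text{for a gate, when its window closes},\\
 R^{30s}(E'-\bar E')&\text{for a meeting, when its window closes},\\
 R^{20s-1}(X-\gamma_j)\cdot\dot\gamma_j/|\dot\gamma_j|&\text{for a leg, at its checkpoint}.
 \end{cases}
\]
The checkpoint is the planned time of the midpoint of the third arc from the end
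of the leg. The solution is \emph{safe up to $T$} if all clearances exceed $10$
at times $t\le T$, and all outcomes read at times $t<T$ satisfy $|o_\iota|<2$.

\subsection{One encounter}
\begin{lemma}[Drift and recoil]\label{lem:enc}
Consider an initial part of a window on which the motion is dilute and the
clearances exceed $10$. Suppose that, when the window opens, $\dv$ and $\dv'$ have
their planned values up to relative errors $o(1)$. Use $\ell$ and $\ell/c$ as
units, and let $\Delta$ denote increments from the opening.
\begin{enumerate}
\item[(a)] The velocities of $Z_{\rm l}-X$ and $Z_{\rm r}-X$ are within $1/10$ of
$-\tv$, and
\[
 \Delta\dv=O(\epsilon),\qquad\Delta\dv'=O(1),\qquad
 \Delta\dv+\epsilon\Delta\dv'=O(R^{-15s}).
\]
\item[(b)] At most one of the two clearances drops below $20$.
\item[(c)] Suppose that the part considered is the whole window, and that the
runner passes the target in its middle half. If $m_{\rm l}$ drops below $20$, then
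at the close $\Delta(Z_{\rm l}-Z_{\rm r})=\Delta_0\tv+o(1)$, where $\Delta_0$ is
bounded below by a positive absolute constant. If $m_{\rm r}$ drops below $20$,
the same holds with $-\Delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both rings of the target are at distance at least $7$ from $X$. As long as
$|\dv^\perp-\tv|\le1/100$, the runner's planar field $W$ is at most $1/30$ there.
So \eqref{eq:L1} and \eqref{eq:enc} give the claim about velocities. Hence
$|Z_{\rm l}-X|^{-2}$ and $|Z_{\rm r}-X|^{-2}$ have bounded time integrals. Their
sum bounds the main term of \eqref{eq:L2} for $\dv'$, and $\epsilon$ times their
sum bounds that for $\dv$. By (D3), the error terms in \eqref{eq:L2} integrate to
$O(R^{-15s})$. This bounds $\Delta\dv$ and $\Delta\dv'$ and closes the assumption
on $\dv$. In $\dot\dv+\epsilon\dot\dv'$ the main terms cancel, because the planar
kernel is odd. This proves (a).

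Relative to $Z_{\rm l}$, the runner follows a curve of slope at most $1/9$ with
respect to $\tv$. The wedges $\{m_{\rm l}<20\}$ and $\{m_{\rm r}<20\}$ open in
opposite directions with slopes $\pm1$. Their tips are fixed up to $O(1)$, and are
at least $|\dv'|/2$ apart sideways and at most $|\dv'|$ apart lengthwise. Since
$|\dv'|$ is large, such a curve cannot meet both. This proves (b).

For (c), set the time to zero when $Y:=Z_{\rm l}-X$ equals $b\nv$. By the slope
bound, $m_{\rm l}$ is smallest then, so $10<b<20$. Also $Z_{\rm r}$ stays at
distance $\gtrsim|\dv'|$ from $X$, and so contributes $o(1)$ to $\Delta\dv'$. Let
$W_0$ be the field of the planar point dipole of unit size and velocity $\tv$. On
bounded time intervals, $Y$ is within $o(1)$ of the solution of
\[
 \dot Y_0=W_0(Y_0)-\tv,\qquad Y_0(0)=b\nv .
\]
The tails are uniformly integrable by (a). Thus
$\Delta(Z_{\rm l}-Z_{\rm r})=\int_\R W_0(Y_0)\,dt+o(1)$. The $\nv$-component of
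this integral vanishes by reflection symmetry. For $|Y|>1$ we have
$W_0=\nabla\varphi$ with $\varphi\to0$ at infinity, and
$\frac d{dt}\varphi(Y_0)=|W_0|^2-W_0\cdot\tv$. So the $\tv$-component is
$\Delta_0=\int_\R|W_0(Y_0)|^2dt$, which is bounded below for $10\le b\le20$. The
case of $m_{\rm r}$ is the same, with $Z_{\rm r}$ pushed forward.
\end{proof}

\subsection{Tracking}
The \emph{passage} of an encounter is the part of its window where
$|(X-X')\cdot\tv|\le R^{-1}$. The intervals between the passages of a dipole are
its \emph{flights}.

\begin{lemma}[Safe solutions follow the plan]\label{lem:track}
Suppose that the solution is safe up to $T$. Then it is dilute on $[0,T]$, and
Lemma~\ref{lem:enc} applies in each window. Every dipole stays within
$o(R^{1-16s})$ of its planned position, and its size is $1+o(1)$ times the planned
one. Outside its windows, a carrier satisfies $|E-\bar E_j|\le R^{-29s}$. Moreover:
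\begin{enumerate}
\item[(a)] In a gate window, before the passage, the carrier is within
$R^{1-18s+C\sigma}$ of its planned position. Its heading is within $R^{-8s}$ of
$\tv$.
\item[(b)] In the window of a meeting $\iota$, before the passage, $X-X'$ equals
its planned value plus $\xi_\iota R^{1-19s}\nv+o(R^{1-19s})$.
\item[(c)] If a leg $\iota$ has $\xi_\iota=\pm1$ and its checkpoint is at most $T$,
then $\pm o_\iota>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first argue on an initial interval on which the motion is dilute, by induction
over the windows in the order in which they open. A window is \emph{completed} if
it has closed and $|o_\iota|<2$. Only the latest window of a dipole can fail to be
completed.

\emph{Step 1: flights.}
By Lemma~\ref{lem:enc}(a), a passage lasts $O(R^{-2})$. On the rest of the window
$q\le R^{-1}$ and $\int q\,dt\lesssim R^{-3}$. Theorem~\ref{thm:laws} therefore
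describes a flight as follows. The energy changes by $\Ot(R^{-1/2})$. The velocity
has the magnitude $c(E,r)$ and the direction of the heading, up to a relative error
$\Ot(\delta)$. Over a length $l$, the heading changes by
$O(R^{-1+2\sigma}l)+\Ot(\delta)$. Across a passage, $E+E'$ changes by
$\Ot(R^{-1})$.

\emph{Step 2: gates and energies.}
In flight a gate has speed at most $R^{1-46s+C\sigma}$. So it moves by at most
$R^{1-45s}$ in all, and its heading and relative size change by $o(1)$. By
\eqref{eq:L3} and Lemma~\ref{lem:enc}(a), it exchanges energy $O(R^{-51s})$ in its
passage. All the gates of a carrier together change its energy by at most
$R^{-40s}$. A completed meeting resets the energy error of the odd carrier to
$O(R^{-30s})$, and adds $O(R^{-30s})$ to that of the even one. A carrier has
$O(R^{10\sigma})$ meetings. This gives $|E-\bar E_j|\le R^{-29s}$ on all flights
that start at time zero or in a completed window.

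\emph{Step 3: lateral errors.}
Call an arc \emph{ordinary} unless it is the last or one of the first two of its
leg. After a completed gate, the heading is within $O(R^{-10s})$ of the direction
of the aim point. By Step~1, the carrier then passes within $R^{1-20s+C\sigma}$ of
that point. Hence on ordinary arcs its distance from the shifted track, and its
angle with that track, are at most
\begin{equation}\label{eq:lateral}
 R^{1-20s+C\sigma}\qquad\text{and}\qquad R^{-10s+C\sigma}.
\end{equation}
On the last arc of a leg, both bounds hold with an extra factor $R^s$. A completed
meeting therefore takes place within $R^{1-19s+C\sigma}$ of its planned point. By
Lemma~\ref{lem:enc}(a) and Step~2, its increment $\Delta\dv'$ is a bounded solution
of the equation for \eqref{eq:collision}, with data perturbed by $R^{-9s+C\sigma}$.
So both outgoing headings are within $R^{-9s+C\sigma}$ of the planned ones. Thus
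\eqref{eq:lateral} holds with an extra factor $R^s$ on the next two arcs as well.

\emph{Step 4: timing.}
Let $\tau(t)$ be the parameter of the point of the shifted track nearest to the
carrier. On a flight along an ordinary arc of the leg $\iota$, Steps 1--3 and
\eqref{eq:speed} give
\begin{equation}\label{eq:tau}
 \dot\tau=1+\xi_\iota R^{1-18s}b_\iota(\tau)\,\partial_r\log c+o(R^{-18s}).
\end{equation}
Indeed, the angle in \eqref{eq:lateral} enters quadratically, and the distance is
multiplied by $R^{-1+C\sigma}$. The derivative of the bump contributes
$O(R^{-18s-4\sigma})$. The other arcs and the passages contribute at most
$R^{-19s+C\sigma}$ to $\tau-t$.

At a checkpoint with $|o_\iota|<2$ we have $|\tau-t|\lesssim R^{-20s}$. Only three
arcs remain before the meeting, so $|\tau-t|\le R^{-20s+C\sigma}$ until its passage.
With Step~3, this gives (b). The next leg starts with
$|\tau-t|\le R^{-19s+C\sigma}$. By \eqref{eq:tau}, $|\tau-t|\le R^{-18s+C\sigma}$
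throughout that leg, which gives (a). If $\xi_\iota=\pm1$, then \eqref{eq:tau} and
\eqref{eq:speed} give $\pm(\tau-t)\gtrsim R^{-18s-10\sigma}$ at its checkpoint. This
proves (c).

\emph{Step 5: diluteness.}
The preceding steps verify the hypotheses of Lemma~\ref{lem:enc} when the next
window opens. In a window that is not completed, Lemma~\ref{lem:enc}(a) shows that
sizes and flight velocities change by relative amounts $o(1)$. Hence all position
errors are $o(R^{1-16s})$. With \eqref{eq:sep} and the clearances, this gives (D1)
and (D2). Each window contributes $O(d_0/R)$ to the integral in (D3), and a dipole
has at most $R^{11s}$ windows. All these bounds are strictly better than required.
By continuity, the motion is dilute on all of $[0,T]$.
\end{proof}

\subsection{Selection of the controls}
\begin{proof}[Proof of Theorem~\ref{thm:line}]
Say that an \emph{alarm} of $\iota$ sounds when one of its clearances is below
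$20$, or when its outcome is read and $|o_\iota|>1$.

\emph{Step 1: two types of alarm.}
Suppose that the solution is safe up to the close of a window in which a clearance
has dropped below $20$. By Lemma~\ref{lem:enc}(c),
$\Delta\dv'=\pm\ell(\Delta_0\tv+o(1))$, with opposite signs for the two clearances.

At a gate, the runner therefore turns by $\pm R^{-6s}(\Delta_0+o(1))$. By
Lemma~\ref{lem:track}(a), its incoming heading and the final direction of $N-X$ are
within $R^{-7s}$ of $\tv$. So the turn determines the sign of $o_\iota$, and
$|o_\iota|>1$.

At a meeting, the line of $\dv'$ makes an angle $\pi/4+o(1)$ with $\tv$. By
\eqref{eq:L3},
\[
 |\Delta E'|\asymp r\Gamma'^2\ell/|\dv'|\gtrsim R^{-8\sigma}/\log R,
\]
and $\Delta E'$ has the sign of $\dv'\cdot\Delta\dv'$. The planned transfer is only
$O(R^{-10\sigma})$, so the same conclusion holds.

We call an alarm \emph{left} if it comes from $m_{\rm l}$, or from an outcome of
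the sign that $m_{\rm l}$ forces. Otherwise we call it \emph{right}. For a leg, left
means $o_\iota>1$. Let $U_\iota^{\rm l}$ be the set of $\xi$ for which a left alarm
of $\iota$ sounds at a time up to which the solution is safe. Define
$U_\iota^{\rm r}$ likewise. These sets are open in the cube, by continuous
dependence on the data. By the above and Lemma~\ref{lem:enc}(b),
$U_\iota^{\rm l}\cap U_\iota^{\rm r}=\emptyset$.

\emph{Step 2: the faces.}
One of these two sets misses the face $\xi_\iota=1$, and the other misses the face
$\xi_\iota=-1$. For a leg this is Lemma~\ref{lem:track}(c). For an encounter with
$\xi_\iota=\pm1$, Lemma~\ref{lem:track}(a),(b) shows that the runner approaches far
to one side of the target, on opposite sides for the two signs. The clearance on
that side falls to $10$ before the passage. Until then the other clearance stays
above $20$, and no outcome of $\iota$ is read.

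\emph{Step 3: the topological argument.}
Define $F_\iota(\xi)$ as the distance from $\xi$ to the complement of
$U_\iota^{\rm l}$ in the cube, minus the distance to the complement of
$U_\iota^{\rm r}$. After a possible change of sign, $F_\iota\ge0$ on $\xi_\iota=1$
and $F_\iota\le0$ on $\xi_\iota=-1$. The Poincar\'e--Miranda theorem \cite{Mi} says
that continuous functions with these sign conditions have a common zero $\xi$. By
disjointness, this $\xi$ belongs to none of the sets.

No alarm sounds for this $\xi$. Otherwise let $T$ be the infimum of the alarm
times. The solution is safe up to every earlier time. At time $T$ all clearances
are at least $20$. This follows from continuity, or from Lemma~\ref{lem:track} for
a window that opens at $T$. So the solution is safe up to $T$. If no alarm sounds
at $T$, it is safe a little longer. In both cases $\xi$ lies in one of the sets, a
contradiction. Hence the solution is safe up to time $1$.

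\emph{Step 4: energies.}
Lemma~\ref{lem:track} gives the supports. Outside its windows, carrier $j$ has
energy $E_j+O(R^{-10\sigma})$. Inside them, \eqref{eq:L3} and
Lemma~\ref{lem:enc}(a) give $E_j+O(R^{-\sigma})$. Its gates have total energy
$O(R^{10s+C\sigma-12s})$. The interaction energy of partners is
$O(r\Gamma\Gamma'\log R)=O(R^{-\sigma})$. By Lemma~\ref{lem:fields}(c), the
interactions of a dipole with all non-partners total $\Ot(R^{-4})$. Summing gives
\eqref{eq:energysum}.
\end{proof}

\section{Energy escape and the moment threshold}\label{sec:limit}

\begin{proof}[Proof of Theorem~A]
Choose $\kappa\le1/100$ with $\frac{3p-4}2+2\kappa<0$ and $\alpha+\kappa<\frac12$. Let
$\varpi_n=\sum_{j=j_0}^n\varpi_n^{(j)}$ be the solution in Theorem~\ref{thm:line}. A
ring satisfies $\|\varpi\|_p^p\asymp\Gamma^p\vol^{1-p}$. So, uniformly in $n$ and $t$,
\begin{equation}\label{eq:tails}
 \|\varpi_n^{(j)}\|_p^p\la R_j^{\frac{3p-4}2+2\kappa(p-1)},\qquad
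 \int(1+r)^\alpha|\varpi_n^{(j)}|\,dx\la R_j^{\alpha-\frac12}.
\end{equation}
Both bounds decay geometrically in $j$. This is the only place where $p<4/3$ is
used.

The energies are bounded, and each compact set meets only finitely many
generations. So the velocities are uniformly bounded and log-Lipschitz on compact
sets. For fixed $j$, the initial data $\varpi_n^{(j)}(0)$ consist of boundedly many
prepared dipoles with parameters in a compact set. These dipoles remain in a fixed
compact set. Apply the Arzel\`a--Ascoli theorem to the flows and their inverses,
after cutting off the stream functions outside that set. Along a diagonal
subsequence, each $\varpi_n^{(j)}$ converges in $C([0,1];L^1)$ to some
$\varpi^{(j)}$. The amplitudes and supports are bounded. So the convergence also
holds in $C([0,1];L^p)$, and $u_n^{(j)}\to u^{(j)}$ in $C([0,1];L^2)$. By
\eqref{eq:tails},
\[
 \varpi_n\to\varpi:=\sum_j\varpi^{(j)}\qquad\text{in }C([0,1];L^1\cap L^p).
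\]

At $t=0$ the last term of \eqref{eq:schedule} vanishes. Hence
$\|u_n^{(j)}(0)\|_2^2\le C(j_0)R_j^{-\sigma}$ by \eqref{eq:energysum}, and $u_n(0)$
converges strongly in $L^2$.

For fixed $j$, the same term tends to zero as $n\to\infty$ at every time, because
$S_+\to\infty$. So the limits of the $E_j(t)$ decay geometrically in $j$, uniformly
in $t$, and their sum is $\Ecal(t)+O(R_{j_0}^{-\sigma})$. Apply
\eqref{eq:energysum} to finite sets $J$ and let $n\to\infty$. We find that
$u:=\sum_ju^{(j)}$ converges in $C([0,1];L^2)$ and that
\[
 \tfrac12\|u(t)\|_2^2=\Ecal(t)+O(R_{j_0}^{-\sigma}).
\]
The error is below $\eta$ if $j_0$ is large. The field $u$ is divergence free with
curl $r\varpi e_\vartheta$. By uniqueness for the div--curl system in $L^2$, it equals
$\Bcal\varpi$, and $u(t)$ is the weak limit of $u_n(t)$. By the local bounds, the
convergence is locally uniform in space. We may therefore pass to the limit in the
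weak and renormalized formulations.

Finally, mollify the initial relative vorticity of the $n$th solution. By
continuous dependence, this can be done so that the resulting smooth solution
stays within $1/n$ of the original one on $[0,1]$, in all the norms above. These
smooth solutions have the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~B]
If $p<4/3$ and $\alpha<1/2$, apply Theorem~A with $\Ecal(t)=1-t$ and $\eta=1/4$. Each
$u_n$ has constant energy and $u$ does not, so (1) fails. If $p\ge4/3$, then (1) is
\cite[Theorem~A]{BCK}.

Let $\alpha>1/2$. By the $L^1$ bound we may assume that $\alpha\le1$. Set
\[
 \lambda=\frac{\alpha-1/2}{3+\alpha-3/p}\in(0,\tfrac12),\qquad
 \tau=2\lambda\Bigl(1-\frac1p\Bigr)\in(0,1),\qquad\frac1{p_1}=1-\frac\tau2 .
\]
Then $\frac1{p_1}=1-\lambda+\frac\lambda p$ and
$\frac32+\tau=(1+\alpha)(1-\lambda)+\frac\lambda p$. As in \cite[Section~3.1]{BCK}, use
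$|\mathcal F(S)|\lesssim S^{-\tau}$ in the energy, followed by the planar
Hardy--Littlewood--Sobolev inequality and H\"older's inequality. This gives
\[
 \|\Bcal\varpi\|_2\lesssim\|r^{3/2+\tau}\varpi\|_{L^{p_1}(dr\,dz)}
 \lesssim\mathfrak M_\alpha(\varpi)^{1-\lambda}\|\varpi\|_p^{\lambda}.
\]
The estimate holds first for $\varpi\in C_c^\infty$, and then by density whenever the
right side is finite. Applied to $\varpi_n-\varpi_{n'}$, it shows that $u_n$ is Cauchy
in $C([0,1];L^2)$.
\end{proof}

\end{document}
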